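\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4}

\usepackage{slashed}

\newcommand{\im}{\mathop{\mathrm{Im}}\nolimits}
\newcommand{\re}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\diag}{\mathop{\mathrm{diag}}\nolimits}
\newcommand{\arcosh}{\mathop{\mathrm{arcosh}}\nolimits}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{On-shell renormalization with inter-generation mixing at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, given spectral positivity, the
Aoki-Hioki-Kawabe-Konuma-Muta renormalization conditions can be solved at any
coupling strength for all mixed fermions lying below the first singularity
$p^2=\mu^2$ of their self-energies.
If $m$ is the largest such mass, the singular values of the wave-function
renormalization matrices, taken relative to the zero-momentum normalization,
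lie between $1-m/\mu$ and $1+m/\mu$.
The inverse pole masses and inverse zero-momentum masses differ by at most
$1/\mu$.
For $|p^2|<\mu^2$, the renormalized propagator equals the free one plus a
remainder bounded in terms of the masses and $\mu$ alone.
These bounds are optimal and involve neither the number of generations nor
inverse mass differences.
We also parametrize all the renormalized propagators, enclose the mass
eigenvalues in convergent intervals, and obtain weaker results that do not
require positivity.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to show, without expanding in any coupling, that the dressed
propagator of stable fermions in a parity-nonconserving theory with
inter-generation mixing can be renormalized on shell, and to find optimal
bounds on the renormalization constants, the mass eigenvalues, and the non-pole
part of the renormalized propagator.

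The on-shell conditions for mixed fermions are due to Aoki, Hioki, Kawabe,
Konuma, and Muta (AHKKM) \cite{Aoki}.
Kniehl and Sirlin \cite{KS} verified to all orders that a propagator obeying
them has its $n$-th pole only in its $nn$ element, with the canonical residue.
They also computed the mass eigenvalues through two loops.
Closed expressions for the wave-function renormalization (WFR) matrices were
then found by Kniehl \cite{Kniehl}, who included unstable and Majorana
fermions, and by Kaloshin and Lomov \cite{KL}.
Grimus and L\"oschner \cite{GL} rederived the conditions and matched their
number to that of the counterterms.
Lewandowski \cite{Lew} covered degenerate and vanishing masses, assuming that
the poles are simple and that their flavor vectors form a basis.
He checked these assumptions for formal power series with distinct tree-level
masses.

Two questions remain.
First, the flavor vectors of different poles are null vectors of different
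matrices, so that at finite coupling they need not be linearly independent.
When they are not, the WFR matrices are singular and renormalized fields do not
exist; Sec.~\ref{sec:four} contains two examples.
Second, the AHKKM conditions fix the poles but say nothing about the size of the
rest of the propagator, and their perturbative solution contains inverse mass
differences.

We answer both questions by means of spectral positivity \cite{Kallen}.
For a single field, positivity has long been used to bound couplings and
renormalization constants \cite{LSZ,GI}.
Basis properties of the eigenvectors of energy-dependent matrices are a
classical topic of operator theory \cite{Hadeler,Adamjan}, from which we borrow
the qualitative idea behind the linear independence.
To our knowledge, the optimal bounds for the mixed system and the
parametrization of its renormalized propagators are new.
They apply to fields acting in a state space of positive metric, as in Yukawa
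theories.
Covariant gauges require a separate, weaker statement.
We do not discuss complex poles, and massless bosons are understood to be given
a regulator mass.

In Sec.~\ref{sec:two}, we derive a spectral representation of the
unrenormalized inverse propagator and use it to count and bound the mass
eigenvalues.
In Sec.~\ref{sec:three}, we solve the AHKKM conditions, bound the WFR matrices
and the renormalized propagator, and show that the bounds cannot be improved.
Section~\ref{sec:four} deals with theories in which positivity is not
available, and Sec.~\ref{sec:five} summarizes the results.
A convergent determination of the mass eigenvalues is given in the Appendix.

\section{Unrenormalized dressed propagator at arbitrary coupling}
\label{sec:two}

For $N$ Dirac fields, we write the dressed propagator as $iP=iI^{-1}$, with
\cite{KS}
\begin{equation}
I(\slashed{p})=(\slashed{p}S_+-T_+)a_++(\slashed{p}S_--T_-)a_-.
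\label{eq:I}
\end{equation}
Here $a_\pm=(1\pm\gamma_5)/2$, and $S_\pm$ and $T_\pm$ are $N\times N$ flavor
matrices depending on $p^2$.\footnote{%
Numbers added to matrices multiply the unit matrix.
Inequalities between Hermitian matrices refer to their quadratic forms,
$\im A=(A-A^\dagger)/(2i)$, and $\|\cdot\|$ is the Euclidean norm of a vector or
the largest singular value of a matrix.
The fields may be bare ones, in the presence of a regulator, or may already be
renormalized in some other scheme.}
As in Ref.~\cite{KL}, we use the variable $w=\sqrt{p^2}$.
The matrices $a_+$, $a_-$, and $\slashed{n}=\slashed{p}/w$ obey the same algebra
as $\diag(1,0)$, $\diag(0,1)$, and the Pauli matrix $\sigma_1$.
Under this correspondence, $\slashed{n}I$ becomes the $2N\times2N$ matrix
\begin{equation}
K(w)=\begin{pmatrix}wS_+(w^2)&-T_-(w^2)\\-T_+(w^2)&wS_-(w^2)\end{pmatrix},
\label{eq:K}
\end{equation}
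and $P\slashed{n}$ becomes $K^{-1}$.
The block structure is equivalent to
\begin{equation}
\tau K(w)\tau=-K(-w),\qquad \tau=\diag(1,-1).
\label{eq:tau}
\end{equation}
Moreover, $\det K=\det S_+\det S_-\det(p^2-Y)$, where
$Y=T_+S_+^{-1}T_-S_-^{-1}$ is the matrix that determines the mass eigenvalues in
Ref.~\cite{KS}.

In the rest frame, $\slashed{n}=\gamma^0$, and $iP\slashed{n}$ is the Fourier
transform of $\langle0|T(\Psi\Psi^\dagger)|0\rangle$.
The K\"all\'en-Lehmann representation, with at most a constant Hermitian
subtraction $C$, therefore reads
\begin{equation}
K^{-1}(w)=C+\int_{-\infty}^{\infty}d\sigma(x)
\left(\frac{1}{w-x}+\frac{x}{1+x^2}\right).
\label{eq:KL}
\end{equation}
If the metric is positive, $\sigma$ is a positive matrix measure.
If no combination of the fields decouples, it follows that $\im K^{-1}<0$ for
$\im w>0$.
Then $\im K=-K^\dagger(\im K^{-1})K>0$ there.

Accordingly, this section and the next rest on two assumptions:
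\begin{itemize}
\item[(i)] $K(w)$ is analytic and $\im K(w)>0$ for $\im w>0$;
\item[(ii)] for some $\mu>0$, $K(w)$ is analytic and Hermitian on the interval
$-\mu<w<\mu$, which we call the gap.
\end{itemize}
The best choice of $\mu^2$ is the first singularity of the self-energies, be it
a threshold or a Castillejo-Dalitz-Dyson (CDD) pole \cite{CDD}.
By stable fermions we mean the poles of the propagator with $0\le p^2<\mu^2$.
Nothing is assumed about their number, their degeneracy, or the size of the
couplings.

The Herglotz representation theorem for matrix functions \cite{GT} states that a
function obeying (i) has the form
$B+Aw+\int d\rho(x)[(x-w)^{-1}-x(1+x^2)^{-1}]$, where $B=B^\dagger$, $A\ge0$,
and $\rho$ is a positive matrix measure with $\int d\rho/(1+x^2)$ finite.
By (ii) and the Stieltjes inversion formula, $\rho$ vanishes on the gap.
Subtracting at $w=0$, setting $y=1/x$, and defining
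$d\nu=y^2d\rho+A\,\delta(y)dy$, we obtain
\begin{equation}
K(w)=K(0)+w\int_{-1/\mu}^{1/\mu}\frac{d\nu(y)}{1-wy}.
\label{eq:rep}
\end{equation}
All subsequent $y$ integrals have the same range.
The measure $\nu$ is positive, and Eq.~(\ref{eq:tau}) gives
$d\nu(-y)=\tau\,d\nu(y)\,\tau$.
Since $\im K=\im w\int d\nu/|1-wy|^2$, the matrix
$\int d\nu=\diag(S_+(0),S_-(0))$ is positive definite.
Conversely, Eq.~(\ref{eq:rep}) with such a measure and a Hermitian $K(0)$ implies
(i) and (ii).

A constant redefinition of the chiral fields now makes $S_\pm(0)=1$ and
$T_\pm(0)=\tilde M=\diag(\tilde m_1,\ldots,\tilde m_N)$, with
$0\le\tilde m_1\le\cdots\le\tilde m_N$.
We adopt this zero-momentum basis, in which
\begin{equation}
\int d\nu=1,\qquad
K(0)=-\tilde{\cM},\qquad
\tilde{\cM}=\begin{pmatrix}0&\tilde M\\\tilde M&0\end{pmatrix}.
\label{eq:zero}
\end{equation}
In any basis, the $\tilde m_n^2$ are the eigenvalues of $Y(0)$.

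Equation~(\ref{eq:rep}) implies
\begin{equation}
\frac{K(w)-K(w')}{w-w'}=\int\frac{d\nu(y)}{(1-wy)(1-w'y)},
\label{eq:diff}
\end{equation}
which is positive definite for $w$ and $w'$ in the gap.
The ordered eigenvalues of $K(w)$ are thus continuous and strictly increasing
there.
At $w=0$ they equal $\pm\tilde m_n$, so that the upper $N$ of them are positive
for $w>0$.
We call the lower ones $\lambda_1(w)\ge\cdots\ge\lambda_N(w)$, with
$\lambda_n(0)=-\tilde m_n$.
Each $\lambda_n$ has at most one zero $m_n$ in $[0,\mu)$, and if it has one, so
do $\lambda_1,\ldots,\lambda_{n-1}$.
Counted with multiplicity, there are therefore $k\le N$ stable masses
$m_1\le\cdots\le m_k$.
The matrices $S_\pm$ are the diagonal blocks of $\int d\nu/(1-wy)$ and hence are
positive definite on the gap, so these masses are indeed the zeros of
$\det(p^2-Y)$.

For $0\le w<\mu$, the factor $(1-wy)^{-1}$ lies between $(1\pm w/\mu)^{-1}$.
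Ordered eigenvalues respect matrix inequalities, and Eqs.~(\ref{eq:rep}) and
(\ref{eq:zero}) give
\begin{equation}
\frac{w}{1+w/\mu}\le\lambda_n(w)+\tilde m_n\le\frac{w}{1-w/\mu}.
\label{eq:lambda}
\end{equation}
Setting $w=m_n$, we see that $m_n$ and $\tilde m_n$ vanish together and that
otherwise
\begin{equation}
\left|\frac{1}{m_n}-\frac{1}{\tilde m_n}\right|\le\frac{1}{\mu}.
\label{eq:mass}
\end{equation}
Letting $w\to\mu$ in the left inequality of Eq.~(\ref{eq:lambda}), we also see
that the $n$-th stable fermion exists whenever $\tilde m_n<\mu/2$.

\section{Renormalized dressed propagator at arbitrary coupling}
\label{sec:three}

We introduce renormalized fields by $\Psi_\pm^0=Z_\pm\Psi_\pm$.\footnote{%
Our $Z_\pm$ are the matrices called $Z_\pm^{1/2}$ in Ref.~\cite{KS}.
If one does not start from the zero-momentum basis, the bounds on $Z_\pm$ below
apply to $S_\pm(0)^{1/2}Z_\pm$.}
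Then $\hat S_\pm=Z_\pm^\dagger S_\pm Z_\pm$ and
$\hat T_\pm=Z_\mp^\dagger T_\pm Z_\pm$, that is,
\begin{equation}
\hat K=\cZ^\dagger K\cZ,\qquad \cZ=\diag(Z_+,Z_-).
\end{equation}
For the moment, we keep only the $k$ columns of $Z_\pm$ that belong to the stable
fermions.
We set $M=\diag(m_1,\ldots,m_k)$ and form $\cM$ from $M$ as in
Eq.~(\ref{eq:zero}).
If $u_n$ is the $n$-th flavor unit vector, $\cM$ has the orthonormal eigenvectors
$e_a=(u_n,\pm u_n)/\sqrt2$ with eigenvalues $x_a=\pm m_n$, where $a=(n,\pm)$.
In terms of $v_a=\cZ e_a$, the renormalization conditions are
\begin{equation}
K(x_a)v_a=0,\qquad
v_a^\dagger K'(x_a)v_b=\delta_{ab}\quad\text{if } x_a=x_b,
\label{eq:cond}
\end{equation}
where $K'=dK/dw$.
For distinct masses, inserting Eq.~(\ref{eq:K}) turns them into
\begin{gather}
(m_n\hat S_\pm-\hat T_\mp)_{ln}=0,\qquad (\hat S_+)_{nn}=(\hat S_-)_{nn},
\nonumber\\
\left\{\hat S_-+m_n\frac{\partial}{\partial p^2}
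\left[m_n(\hat S_++\hat S_-)-\hat T_+-\hat T_-\right]\right\}_{nn}=1,
\end{gather}
at $p^2=m_n^2$.
These relations and their Hermitian conjugates are the AHKKM conditions in the
form used in Ref.~\cite{KS}.
For degenerate masses, Eq.~(\ref{eq:cond}) also orthonormalizes the fields within
each multiplet, as in Ref.~\cite{Lew}.

Because $K'>0$ on the gap, Eq.~(\ref{eq:cond}) can be solved one mass at a time.
For $m>0$, we take a basis of the kernel of $K(m)$ that is orthonormal with
respect to $K'(m)$ and call its members $v_{n,+}$.
Their upper and lower halves, multiplied by $\sqrt2$, are the columns of $Z_+$
and $Z_-$.
By Eq.~(\ref{eq:tau}), the vectors $v_{n,-}=\tau v_{n,+}$ then satisfy the
conditions at $-m$.
For $m=0$, the columns of $Z_\pm$ are orthonormal bases of the kernels of
$T_\pm(0)$.
The only freedom is the choice of these bases, namely $Z_\pm\to Z_\pm W_\pm$ with
unitary $W_\pm$ obeying $W_-^\dagger MW_+=M$.\footnote{%
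For Majorana fields, $S_-=S_+^T$ and $T_\pm^T=T_\pm$ \cite{GL}, so that $K(w)$
commutes on the gap with the antiunitary involution $v\to\sigma_1v^*$.
Each orthonormal basis with $m>0$ can then be chosen invariant under it, and the
two bases with $m=0$ can be chosen complex conjugate.
This gives $Z_-=Z_+^*$, as required, and the bounds below are unchanged.}

It remains to show that columns belonging to different masses are linearly
independent.
To this end, we define the positive $2k\times2k$ matrix measure $\omega$ by
\begin{equation}
\cZ^\dagger d\nu(y)\,\cZ=(1-y\cM)\,d\omega(y)\,(1-y\cM).
\label{eq:omega}
\end{equation}
This is possible because $\|y\cM\|<1$.
By Eq.~(\ref{eq:diff}), $e_a^\dagger(\int d\omega)e_b$ equals
$v_a^\dagger[K(x_a)-K(x_b)]v_b/(x_a-x_b)=0$ for $x_a\ne x_b$, and
$v_a^\dagger K'(x_a)v_b$ for $x_a=x_b$.
Using also $\tau\cM\tau=-\cM$, we have
\begin{equation}
\int d\omega=1,\qquad d\omega(-y)=\tau\,d\omega(y)\,\tau.
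\label{eq:norm}
\end{equation}

Consider the Hilbert space $L^2(\omega)$ of vector functions $f(y)$ with norm
$\|f\|_\omega^2=\int f^\dagger d\omega\,f$.
In this space, a constant vector $c$ retains its Euclidean norm, and
multiplication by $y$ has norm at most $1/\mu$.
Integrating Eq.~(\ref{eq:omega}) gives $\|\cZ c\|=\|c-y\cM c\|_\omega$.
We apply the triangle inequality with $c=(\xi,0)$ or $c=(0,\xi)$ and find, for
every flavor vector $\xi$,
\begin{equation}
\|\xi\|-\frac{\|M\xi\|}{\mu}\le\|Z_\pm\xi\|\le\|\xi\|+\frac{\|M\xi\|}{\mu}.
\label{eq:Zvec}
\end{equation}
In particular,
\begin{equation}
\left(1-\frac{m_k}{\mu}\right)^2\le Z_\pm^\dagger Z_\pm
\le\left(1+\frac{m_k}{\mu}\right)^2.
\label{eq:Z}
\end{equation}
Thus $Z_+$ and $Z_-$ have full rank at any coupling.
Equation~(\ref{eq:Z}) also shows that the factors $1/(m_i^2-m_j^2)$ of the
one-loop WFR constants can only signal a large unitary rotation, never a large
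or nearly singular rescaling.

We next construct the renormalized propagator, taking $k=N$ first.
The matrices $Z_\pm$ are then square and invertible.
We claim that
\begin{equation}
\hat K(w)=w-\cM+(w-\cM)R(w)(w-\cM),\qquad
R(w)=\int\frac{y\,d\omega(y)}{1-wy}.
\label{eq:Khat}
\end{equation}
Indeed, the elementary identity
\begin{equation}
w+y\left[\frac{(w-x_a)(w-x_b)}{1-wy}-x_ax_b\right]
=\frac{w(1-x_ay)(1-x_by)}{1-wy}
\label{eq:ident}
\end{equation}
and Eq.~(\ref{eq:norm}) show that the right-hand side of Eq.~(\ref{eq:Khat}),
minus its value at $w=0$, equals $w\int(1-y\cM)d\omega(1-y\cM)/(1-wy)$.
By Eqs.~(\ref{eq:rep}) and (\ref{eq:omega}), the two sides of
Eq.~(\ref{eq:Khat}) therefore differ by a constant matrix.
This matrix vanishes, since both sides annihilate $e_a$ at $w=x_a$.

The argument can be reversed.
Take any diagonal $M$ with $0\le m_n<\mu$ and any positive measure $\omega$ on
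$[-1/\mu,1/\mu]$ obeying Eq.~(\ref{eq:norm}).
By Eq.~(\ref{eq:ident}), the function in Eq.~(\ref{eq:Khat}) has the form of
Eq.~(\ref{eq:rep}), and its measure has a positive definite integral by the
triangle inequality used above.
It satisfies Eq.~(\ref{eq:tau}), and it obeys Eq.~(\ref{eq:cond}) with $\cZ=1$.
Furthermore, $R$ determines the moments of $\omega$ and hence $\omega$ itself.
The pairs $(M,\omega)$ are thus in one-to-one correspondence with the on-shell
renormalized propagators of $N$ stable fermions allowed by (i) and (ii).

To invert Eq.~(\ref{eq:Khat}), let $w$ be any complex number with $|w|<\mu$.
The matrix $H=1+wR=\int d\omega/(1-wy)$ is invertible, because
$\re(1-wy)^{-1}>1/2$.
We define $Q=RH^{-1}=H^{-1}R$ and bound it by the standard argument for the
transfer function of a contraction \cite{SzNagy}.
For a constant vector $c$, set $f(y)=H^{-1}c/(1-wy)$.
The orthogonal projection of $L^2(\omega)$ onto the constants is
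$Ef=\int d\omega\,f$, and we have $Ef=c$ and $E(yf)=Qc$.
Since $f-wyf$ is constant, $g=(1-E)(yf)$ satisfies $(1-E)f=wg$.
Consequently,
\begin{equation}
\|Qc\|^2+\|g\|_\omega^2=\|yf\|_\omega^2\le\frac{\|f\|_\omega^2}{\mu^2}
=\frac{\|c\|^2+|w|^2\|g\|_\omega^2}{\mu^2},
\end{equation}
so that $\|Q(w)\|\le1/\mu$.
In particular, $1-Q\cM$ is invertible.
Equation~(\ref{eq:Khat}) factorizes as $\hat K=(w-\cM)H(1-Q\cM)$, and
$H^{-1}=(1-Q\cM)-Q(w-\cM)$.
It follows that
\begin{equation}
\hat K^{-1}(w)=\frac{1}{w-\cM}+\Delta(w),\qquad
\Delta=-(1-Q\cM)^{-1}Q.
\label{eq:Delta}
\end{equation}
The remainder $\Delta$ is analytic for $|w|<\mu$.
This recovers the pole structure established in Ref.~\cite{KS}, with degenerate
and vanishing masses included.

The size of $\Delta$ is now easily found.
With $\Omega=(\mu^2-\cM^2)^{1/2}$, a short calculation gives
\begin{equation}
\Omega\Delta\Omega+\cM=\Omega(1-Q\cM)^{-1}(\cM-\mu^2Q)\Omega^{-1},
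\label{eq:Moebius}
\end{equation}
which is a M\"obius transformation of $Q$.
Expanding the products, one verifies
\begin{equation}
\mu^2(1-Q\cM)\Omega^{-2}(1-\cM Q^\dagger)
-(\cM-\mu^2Q)\Omega^{-2}(\cM-\mu^2Q^\dagger)=1-\mu^2QQ^\dagger\ge0.
\end{equation}
We multiply this by $\Omega(1-Q\cM)^{-1}$ on the left and by its adjoint on the
right, and obtain
\begin{equation}
\|\Omega\Delta(w)\Omega+\cM\|\le\mu\qquad(|w|<\mu).
\label{eq:main}
\end{equation}

Returning to Dirac matrices, we write
\begin{equation}
\hat P=\frac{1}{\slashed{p}-M}
+(\slashed{p}U_++V_+)a_++(\slashed{p}U_-+V_-)a_-,\qquad
\Delta=\begin{pmatrix}wU_-&V_+\\V_-&wU_+\end{pmatrix},
\label{eq:Phat}
\end{equation}
where $U_\pm$ and $V_\pm$ are analytic for $|p^2|<\mu^2$.
Let $\Omega_0=(\mu^2-M^2)^{1/2}$.
The off-diagonal blocks of Eq.~(\ref{eq:main}) bound $V_\pm$.
The diagonal blocks give $\|\Omega_0U_\pm\Omega_0\|\le\mu/|w|$, and the maximum
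principle allows us to let $|w|\to\mu$ on the right-hand side.
We conclude that, throughout the disk $|p^2|<\mu^2$,
\begin{equation}
\|\Omega_0U_\pm\Omega_0\|\le1,\qquad
\|\Omega_0V_\pm\Omega_0+M\|\le\mu.
\label{eq:UV}
\end{equation}
For the flavor-changing propagators, $i\ne j$, this implies
\begin{equation}
|(U_\pm)_{ij}|\le\frac{1}{\sqrt{(\mu^2-m_i^2)(\mu^2-m_j^2)}},\qquad
|(V_\pm)_{ij}|\le\frac{\mu}{\sqrt{(\mu^2-m_i^2)(\mu^2-m_j^2)}},
\label{eq:FC}
\end{equation}
however strong the interaction and however close the masses.
When Eq.~(\ref{eq:KL}) holds,
$U_\pm=\int_{\mu^2}^\infty d\varrho_\pm(s)/(p^2-s)$ with positive matrix
measures $\varrho_\pm$.
Letting $p^2\to\mu^2$ then gives
$\int d\varrho_\pm(s)/(s-\mu^2)\le(\mu^2-M^2)^{-1}$, a matrix version of the
single-field inequalities behind Ref.~\cite{GI}.

We now show that the bounds are optimal for every $N$ and every $M$.
Choose $\omega$ to be the spectral measure of the constant matrix
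$\kappa\sigma_1/\mu$, where $\kappa=\pm1$.
Then $Q=\kappa\sigma_1/\mu$, and Eqs.~(\ref{eq:Khat}) and (\ref{eq:Moebius}) give
\begin{equation}
\hat S_\pm(0)=\left(1-\frac{\kappa M}{\mu}\right)^2,\qquad
\tilde m_n=\frac{m_n}{1-\kappa m_n/\mu},\qquad
\Omega_0V_\pm\Omega_0+M=-\kappa\mu.
\end{equation}
Since $Z_\pm^\dagger Z_\pm=\hat S_\pm(0)$, the two signs of $\kappa$ saturate
both sides of Eqs.~(\ref{eq:mass}) and (\ref{eq:Z}), as well as
Eq.~(\ref{eq:main}) and the bound on $V_\pm$ in Eq.~(\ref{eq:UV}).
If, instead, $\omega$ has weight $1/2$ at each of $y=\pm1/\mu$, then
$Q=w/\mu^2$, and $\Omega_0U_\pm\Omega_0\to-1$ as $p^2\to\mu^2$.

These extremal propagators contain contact terms, but they are limits of
ordinary ones.
Replacing $d\omega$ by $(1-\epsilon)d\omega+\epsilon\,\delta(y)dy$ makes $\hat K$
a rational function that grows like $\epsilon w$.
Its inverse is then a finite sum of real poles with positive residues, and the
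bounds are approached as $\epsilon\to0$.
The stability criterion of Sec.~\ref{sec:two} is also optimal: for $N=1$, the
function $K=w(1+w\sigma_1/\mu)^{-1}-\tilde m\sigma_1$ obeys (i) and (ii), but is
nonsingular on the gap if $\tilde m\ge\mu/2$.

Finally, we reduce the case $0<k<N$ to the one just treated.
For $0<w<\mu$, the eigenvalues $\lambda_{k+1},\ldots,\lambda_N$ are negative.
The set of $(N-k)$-dimensional subspaces on which the form $K(w)$ is
non-positive is therefore non-empty.
It is compact and shrinks as $w$ increases, so that one subspace $h_1$ belongs to
it for all $w$.
By strict monotonicity and Eq.~(\ref{eq:tau}), $K(w)$ is negative definite on
$h_1$ and positive definite on $\tau h_1$ throughout the gap.
Its restriction $K_{hh}$ to $h=h_1\oplus\tau h_1$ thus has $N-k$ eigenvalues of
each sign and is invertible on the gap.
Since $\tau$ acts on $h$ with zero trace, $h$ consists of $N-k$ directions of
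each chirality.

We take these as the last $N-k$ flavor directions and label the others by $s$.
The $ss$ block of $K^{-1}$ is the inverse of
\begin{equation}
K_s=K_{ss}-K_{sh}K_{hh}^{-1}K_{hs}=L^\dagger KL,\qquad
L=\begin{pmatrix}1\\-K_{hh}^{-1}K_{hs}\end{pmatrix}.
\end{equation}
This matrix inherits (i), (ii), and Eq.~(\ref{eq:tau}).
On the gap, $L$ maps the kernel of $K_s$ onto that of $K$, and
$K_s'=L^\dagger K'L$.
Hence $K_s$ describes $k$ fields with $k$ stable masses, and its WFR matrix is
the $s$ part of the rectangular $\cZ$ constructed above.
Appending a chiral basis of $h$ to the columns of $\cZ$ therefore yields an
invertible, block-triangular WFR matrix for all $N$ fields.
With this choice, the stable fermions satisfy the AHKKM conditions, and their
$k\times k$ block of $\hat P$ obeys Eqs.~(\ref{eq:Delta}) and
(\ref{eq:main})--(\ref{eq:FC}).

\section{Dressed propagator in theories with indefinite metric}
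\label{sec:four}

We first show that the existence of real, distinct poles with positive residues
does not by itself make the AHKKM conditions solvable.
Let $N=2$ and $0<m_1<m_2$, and consider
\begin{equation}
I(\slashed{p})=O^T(p^2)(\slashed{p}-M)O(p^2),
\end{equation}
where $O$ is the rotation by the angle $(\pi/2)(p^2-m_1^2)/(m_2^2-m_1^2)$.
The self-energies are entire, (ii) holds, and the only poles lie at $m_1$ and
$m_2$.
Both appear in $P_{11}$ alone, so that no invertible $Z_\pm$ can separate them.

The same happens for a diagonal propagator with
$P_{11}=\frac12[(\slashed{p}-m_1)^{-1}+(\slashed{p}-m_2)^{-1}]$ and a positive
continuum above $m_2$ in $P_{22}$.
Here (i) holds, but the self-energy has a CDD pole at
$\slashed{p}=(m_1+m_2)/2$, between the two masses.
Thus, neither assumption can simply be dropped.

In covariant gauges, where (i) is not available, it may be replaced by a
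quantitative condition.
We assume that $K$ is analytic for $|w|<\mu$ and Hermitian on the gap, and that
$S_\pm(0)>0$.
In the zero-momentum basis, we further assume
\begin{equation}
K(w)=w-\tilde{\cM}+\sum_{j\ge2}K_jw^j,\qquad \|K_j\|\le\eta\,\mu^{1-j}.
\label{eq:Taylor}
\end{equation}
By Cauchy's estimates, such an $\eta$ exists if $\mu$ is chosen strictly below
all singularities, including gauge-dependent ones.
At weak coupling it is of one-loop order.
We fix $0<r<1$ and require
\begin{equation}
\delta\equiv\eta\left[\frac{1}{(1-r)^2}-1\right]<1,\qquad
\tilde m_N<r\mu\left(1-\frac{\eta r}{1-r}\right).
\label{eq:small}
\end{equation}

For $|w|\le r\mu$, Eq.~(\ref{eq:Taylor}) gives $\|K'-1\|\le\delta$, so that the
eigenvalues $\lambda_n$ are again strictly increasing.
It also gives $|\lambda_n(w)-w+\tilde m_n|\le\eta w^2/(\mu-w)$ for $w\ge0$.
By Eq.~(\ref{eq:small}), all $N$ masses then lie below $r\mu$, and
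Eq.~(\ref{eq:cond}) can be solved as before.

Linear independence follows from a classical induction \cite{Hadeler}.
Let $\xi_1<\xi_2<\cdots$ be the distinct zeros of $\det K$ in $(-r\mu,r\mu)$,
and let $F_j$ be the sum of the kernels at the first $j$ of them.
Suppose that the form $K(\xi_j)$ is non-negative on $F_j$, as is true for $j=1$.
Then $K(\xi_{j+1})$ is positive definite on $F_j$.
Its kernel therefore meets $F_j$ only in zero, and it is non-negative on
$F_{j+1}$.
Hence the sum of all the kernels is direct, and $\cZ$ is invertible.

To obtain bounds, we insert Eq.~(\ref{eq:Taylor}) in the relations that led to
Eq.~(\ref{eq:norm}).
This gives
\begin{equation}
\cZ^\dagger\cZ+\sum_{j\ge2}\sum_{l=0}^{j-1}
\cM^l\cZ^\dagger K_j\cZ\cM^{j-1-l}=1.
\end{equation}
The double sum has norm at most $\delta\|\cZ\|^2$, so that
$\|\cZ\|^2\le1/(1-\delta)$.
Newton's interpolation formula with the nodes $x_a$ and $x_b$ shows that the
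first relation in Eq.~(\ref{eq:Khat}) still holds, now with
\begin{equation}
R(w)=\sum_{l,l',l''\ge0}w^{l''}\cM^l\cZ^\dagger K_{l+l'+l''+2}\cZ\cM^{l'}.
\end{equation}
For $|w|\le r\mu$, we have $\|R\|\le\beta/\mu$, where
$\beta=\eta/[(1-\delta)(1-r)^3]$.
Since $\Delta=-[1+R(w-\cM)]^{-1}R$, we conclude that
\begin{equation}
\|Z_\pm^\dagger Z_\pm-1\|\le\frac{\delta}{1-\delta},\qquad
\|\Delta(w)\|\le\frac{\beta}{\mu(1-2r\beta)}\qquad(|w|\le r\mu),
\label{eq:gauge}
\end{equation}
the second inequality being valid for $2r\beta<1$.
These bounds are not optimal, but they too are independent of $N$ and of the
mass differences.

\section{Conclusions}
\label{sec:five}

Assuming spectral positivity, we proved that the AHKKM conditions have a
solution with invertible WFR matrices at any coupling, for all Dirac or Majorana
fermions lying below the first singularity of the self-energies.
For these fermions, the solution is unique up to unitary transformations that
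preserve the mass matrix.
We obtained optimal bounds on the mass eigenvalues, the WFR matrices, and the
non-pole part of the renormalized propagator [cf.\ Eqs.~(\ref{eq:mass}),
(\ref{eq:Z}), (\ref{eq:main}), and (\ref{eq:UV})], and we parametrized all the
renormalized propagators of a stable system by a normalized positive measure
[cf.\ Eq.~(\ref{eq:Khat})].
The mass eigenvalues can be enclosed to any accuracy from finitely many
zero-momentum derivatives of the self-energies [cf.\ Eq.~(\ref{eq:enclose})].
Without positivity, the AHKKM conditions may have no solution.
They do have one, with bounds that are uniform in the mass differences, under
the explicit conditions of Eqs.~(\ref{eq:Taylor}) and (\ref{eq:small})
[cf.\ Eq.~(\ref{eq:gauge})].

\appendix

\section{Mass eigenvalues from zero-momentum data}

Under assumptions (i) and (ii), we construct here approximations to $m_n$, and
hence to the mass counterterms, that converge at any coupling.
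We use matrix Pad\'e approximants and the Chebyshev estimate familiar from the
conjugate-gradient method \cite{Golub}.

Write $K=wG-\tilde{\cM}$, with $G=\int d\nu/(1-wy)$.
For $l\ge1$, let $\Pi_l\subset L^2(\nu)$ be the space of vector polynomials in
$y$ of degree less than $l$.
For $0<w<\mu$ and constant $v$, we define $G_l$ by
\begin{equation}
v^\dagger G_l(w)v=\max_{f\in\Pi_l}
\left[2\re\langle f,v\rangle_\nu-\langle f,(1-wy)f\rangle_\nu\right].
\label{eq:var}
\end{equation}
This finite-dimensional problem involves only the moments
$K_j=\int y^{j-1}d\nu$ with $j\le2l$, which are Taylor coefficients of $K$.

Let $y_l$ be multiplication by $y$ followed by the orthogonal projection onto
$\Pi_l$.
Then $G_l$ is the compression of $(1-wy_l)^{-1}$ to the constants.
We have $\|y_l\|\le1/\mu$, and the unitary map $f(y)\to\tau f(-y)$ anticommutes
with $y_l$.
Thus $K^{(l)}=wG_l-\tilde{\cM}$ satisfies Eqs.~(\ref{eq:tau}), (\ref{eq:rep}),
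and (\ref{eq:zero}).
We call its stable masses $m_n^{(l)}$; they are roots of an algebraic equation.

Over all of $L^2(\nu)$, the maximum in Eq.~(\ref{eq:var}) is $v^\dagger Gv$ and
is attained at $f_0=v/(1-wy)$.
Any other $f$ falls short of it by $\langle f-f_0,(1-wy)(f-f_0)\rangle_\nu$.
We choose $f=(1-t)f_0$ with $t(y)=\mathcal{T}_l(\mu y)/\mathcal{T}_l(\mu/w)$,
where $\mathcal{T}_l$ is the Chebyshev polynomial.
Since $t(1/w)=1$, this $f$ belongs to $\Pi_l$.
Since $|\mathcal{T}_l|\le1$ on $[-1,1]$, we find
\begin{equation}
(1-\epsilon_l)G\le G_l\le G_{l+1}\le G,\qquad
\epsilon_l(w)=\frac{1}{\cosh^2[l\arcosh(\mu/w)]}.
\label{eq:Gl}
\end{equation}
The upper inequalities imply $m_n\le m_n^{(l+1)}\le m_n^{(l)}$ whenever
$m_n^{(l)}$ exists.
Since $G_l\to G$, it exists for all large $l$ if the $n$-th fermion is stable.

For a bound in the other direction, set $w=m_n^{(l)}>0$ and define $w'$ by
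\begin{equation}
\frac{1}{w'}=\frac{1}{w}
+\left(\frac{1}{w}+\frac{1}{\mu}\right)\frac{\epsilon_l(w)}{1-\epsilon_l(w)}.
\end{equation}
Then $(1-\epsilon_l)(1/w'-y)\ge1/w-y$ for $y\ge-1/\mu$.
Together with Eq.~(\ref{eq:Gl}), this gives
$w'G(w')\le(1-\epsilon_l)wG(w)\le wG_l(w)$.
Therefore $K(w')\le K^{(l)}(w)$, so that $\lambda_n(w')\le0$ and $m_n\ge w'$.
We arrive at
\begin{equation}
0\le\frac{1}{m_n}-\frac{1}{m_n^{(l)}}
\le\frac{1/m_n^{(l)}+1/\mu}{\sinh^2\left[l\arcosh\left(\mu/m_n^{(l)}\right)\right]}.
\label{eq:enclose}
\end{equation}
The right-hand side contains only $\mu$ and the computed approximation, and it
tends to zero geometrically with $l$.
For $m_n\ll\mu$, the resulting bound on the relative error is about
$4(m_n/2\mu)^{2l}$.
In contrast with the two-loop formula of Ref.~\cite{KS}, no mass differences
appear.

\end{document}
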